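\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ess}{\sigma_{\rm ess}(-\Delta)}
\newcommand{\ac}{\sigma_{\rm ac}(-\Delta)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Scalar curvature and the borderline between infinite discrete spectrum and absolutely continuous spectrum of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp lower bound on the scalar curvature of a large end which forces infinitely many eigenvalues of the Laplacian below the essential spectrum. When the scalar curvature version of Cheng's inequality is an equality at infinity, we show that the essential spectrum has no gaps. If the discrete spectrum is finite as well, we obtain an interval of absolutely continuous spectrum for broad classes of ends.
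\end{abstract}

\section{Introduction}

Let $(M,g)$ be a complete noncompact connected Riemannian manifold of dimension $n\ge3$, and put $\lambda_\kappa=(n-1)^2\kappa/4$ for $\kappa>0$. If $\mathrm{Ric}\ge-(n-1)\kappa$, then $\min\sigma(-\Delta)\le\lambda_\kappa$ by Cheng \cite{Ch}, and even $\min\ess\le\lambda_\kappa$ by Donnelly \cite{Do}. Kumura \cite{K} found the next term in this comparison. If $\min\ess=\lambda_\kappa$ and the radial Ricci curvature is at least $(n-1)(-\kappa+\beta/r^2)$ near infinity, with $\beta>1/(n-1)^2$, then there are infinitely many eigenvalues below $\lambda_\kappa$. His constant is sharp; see also \cite{AK}.

These results rest on the Laplacian comparison theorem, which is not available for the scalar curvature $\Sc$. Nevertheless, Cheng's inequality holds under $\Sc\ge-n(n-1)\kappa$ for manifolds which are topologically or metrically large; see Davaux \cite{Da}, Munteanu--Wang \cite{MW1,MW2}, Wang--Zhu \cite{WZ} and Liu \cite{L}. Those works concern the bottom of the spectrum. Here we show that the scalar curvature also governs the number of eigenvalues {\it below} $\lambda_\kappa$ and the nature of the spectrum {\it above} it.

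Some largeness has to be assumed, as the product of $\mathbf H^{n-2}$ with a small $2$-sphere shows. By an {\it end} $E$ we mean the closure of an unbounded component of the complement of a compact smooth domain, and we write $r=\mathrm{dist}(\cdot,\partial E)$. We call $E$ {\it large} if it is spin and of one of the following types.
\begin{itemize}
\item[(I)] There is a smooth map from $E$ to a closed compactly enlargeable $(n-1)$-manifold, for instance a torus, which has nonzero degree on $\partial E$.
\item[(II)] There is a smooth map $\Phi:E\to S^{n-1}$ which has nonzero degree on $\partial E$ and whose area dilation satisfies $|\Lambda^2d\Phi|=o(r^{-2})$.
\item[(III)] $n=3$, the volume of $E$ is infinite, and $\dim H_2(E;\mathbf R)=1$.
\end{itemize}
Compactly enlargeable means that, for each $\varepsilon>0$, some finite cover has an $\varepsilon$-Lipschitz map of nonzero degree to the unit sphere \cite{GL}. A spin end which is bi-Lipschitz to $([0,\infty)\times\partial E,\,dr^2+e^{2r}g_0)$ is of type (II). Every complete metric of infinite volume on $\mathbf R^3$ has an end of type (III).

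Our main results are the following three theorems.

\begin{thm}\label{A}
Let $M$ have a large end on which
\[
 \Sc\ge n(n-1)\Big(-\kappa+\frac{\beta}{r^2}\Big)\quad\text{for large }r,
 \qquad\text{where }\beta>\frac1{(n-1)^2}.
\]
Then the spectral projection of $-\Delta$ onto $[0,\lambda_\kappa)$ has infinite rank. In particular, if $\min\ess=\lambda_\kappa$, then $\sigma_{\rm disc}(-\Delta)\cap[0,\lambda_\kappa)$ is infinite.
\end{thm}

\begin{thm}\label{B}
Let $M$ have a large end on which $\liminf_{r\to\infty}\Sc\ge-n(n-1)\kappa$. Then $\min\ess\le\lambda_\kappa$. If equality holds, then
\[
 \ess=[\lambda_\kappa,\infty).
\]
\end{thm}

In these two theorems nothing is assumed about the Ricci curvature, the injectivity radius or the other ends. For the third we sometimes need the Sobolev inequality
\begin{equation}\label{sob}
 \|\zeta\|_{2n/(n-2)}\le C\big(\|\nabla\zeta\|_2+\|\zeta\|_2\big),\qquad \zeta\in C_0^\infty(\operatorname{int}E).
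\end{equation}

\begin{thm}\label{C}
Let $M$ have a large end $E$ on which $\Sc\ge-n(n-1)\kappa$ for large $r$. For type {\rm(I)}, assume nothing more. For type {\rm(II)}, assume \eqref{sob} and $|\Lambda^2d\Phi|\in L^q$ for some $q<\infty$. For type {\rm(III)}, assume \eqref{sob} and that $\mathrm{Ric}$ is bounded below on $E$ by some constant.

If the spectral projection of $-\Delta$ onto $[0,\lambda_\kappa)$ has finite rank, then
\[
 [\lambda_\kappa,2\lambda_\kappa]\subset\ac .
\]
More precisely, every Borel subset of this interval with positive Lebesgue measure has a nonzero absolutely continuous spectral projection.
\end{thm}

The constant in Theorem \ref{A} is the one found by Kumura for the Ricci curvature. It cannot be improved, and the endpoint is not admissible:

\begin{prop}\label{sharp}
There is a complete metric on $\mathbf R^n$ with a large end such that $\Sc\ge n(n-1)\big(-\kappa+\{(n-1)r\}^{-2}\big)$ near infinity, $\ess=[\lambda_\kappa,\infty)$, and $\sigma_{\rm disc}(-\Delta)$ is finite.
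\end{prop}

Theorems \ref{A} and \ref{B} come from a band inequality in the sense of Gromov \cite{G}, which we prove with the boundary problem used by Cecchini--Zeidler \cite{CZ}. Spectral band inequalities are usually weighted by a fixed power of a positive eigenfunction \cite{HKKZ,MW2}; for type (III), the argument of \cite{MW2} in effect gives the inequality in Theorem \ref{B}. To reach the $r^{-2}$ term we let the exponent vary and cross its critical value. The weight is then no longer a function, and we replace it by a vector field which is not a gradient.

Theorem \ref{C} rests on a criterion for absolutely continuous spectrum in terms of $L^p$-norms of one Green function (Proposition \ref{crit}). The use of subharmonicity for such a purpose is due to Deift--Killip \cite{DK} and Denisov \cite{De}. We combine it with Stein's interpolation \cite{S}, which removes the need for asymptotics of the Green function.

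By scaling we take $\kappa=1$, and throughout we write
\[
 a=\frac{n-1}2\ge1,\qquad \mu=\frac1{n-1}\le\frac12 .
\]
Thus $\lambda_1=a^2$.

\section{Construction of twisted spinors}

Let $E$ be a spin end. Let $T$ be a point if $n$ is odd, and a circle with coordinate $\theta$ if $n$ is even. A {\it test bundle} is a Hermitian bundle $V$ with unitary connection over $E\times T$ such that the Dirac operator of $\partial E\times T$, twisted by $V$, has nonzero index.

On the spinors of $E\times T$ twisted by $V$, with Clifford multiplication $c$, set
\[
 D=\sum_{i=1}^nc(e_i)\nabla_{e_i},\qquad A=c(\partial_\theta)\nabla_{\partial_\theta}.
\]
Here $\{e_i\}$ is an orthonormal frame of $E$, and $A=0$ if $n$ is odd. Pointwise norms and inner products of spinors will include integration over $T$, so they are functions on $E$. The symbol $\nabla$ denotes differentiation along $E$ only. The Lichnerowicz formula reads $D^2=\nabla^*\nabla+\Sc/4+\mathcal R^V$, where $\mathcal R^V$ is linear in the curvature of $V$ along $E$. Put $\delta_V(x)=\max_\theta|\mathcal R^V(x,\theta)|$. To a spinor $\psi$ we attach the vector field $J$ defined by $\ip Je=\ip{ic(e)\psi}\psi$. Then
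\begin{equation}\label{J}
 |J|\le|\psi|^2,\qquad \dv J=2\re\ip{iD\psi}\psi .
\end{equation}

\begin{lem}\label{bundle}
On an end of type {\rm(I)} there is a sequence of test bundles with $\delta_V\to0$ uniformly on compact sets. On an end of type {\rm(II)} there is a test bundle with $\delta_V\le C|\Lambda^2d\Phi|$. On an end of type {\rm(III)}, every smooth divergence-free vector field $Y$ with flux $1$ through $\partial E$ gives a test bundle with $\delta_V\le C|Y|$, where $C$ is universal.
\end{lem}

\begin{proof}
Fix a bundle $V_0$ on $S^{n-1}\times T$ whose Chern character is its rank plus a nonzero class of top degree. If $\Phi:E\to S^{n-1}$ has nonzero degree on $\partial E$, the index theorem shows that $(\Phi\times\mathrm{id})^*V_0$ or the trivial line bundle is a test bundle. This settles type (II). For type (I), apply the same construction on the induced finite covers of $E$, and push the bundles down to $E$. This changes neither the index nor the bound on the curvature.

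For type (III), intersection numbers with proper rays and lines show that $\partial E$ is connected, that $E$ is connected at infinity, and that every integral $2$-cycle is an integer multiple of $[\partial E]\ne0$ in $H_2(E;\mathbf R)$. So the closed $2$-form $\iota_Ydv_g$ has integral periods. Hence $-2\pi i\,\iota_Ydv_g$ is the curvature of a line bundle, and this bundle has degree $\pm1$ on $\partial E$.
\end{proof}

\begin{lem}\label{small}
Let $E$ be large, let $\rho\in C^\infty(E)$, and put $N=|\nabla\rho|$. Assume $\Delta\rho\ge(1+N^2)/2$ outside a compact set. Fix $C_*>1$ and $\varepsilon>0$. For all large $R$ there is a test bundle with $\delta_V\le\varepsilon R^{-2}(1+N^2)$ on $K=\{R\le r\le C_*R\}$.
\end{lem}

\begin{proof}
Only type (III) needs an argument. It suffices to find $Y$ as in Lemma \ref{bundle} with $|Y|\le R^{-3}(1+N^2)$ on $K$. Suppose there is none. Then
\[
 |\mathrm{flux}\,Y|\le R^3\max_K\frac{|Y|}{1+N^2}
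\]
for all smooth divergence-free $Y$. By the Hahn--Banach theorem, the flux is represented by a vector measure $\mathbf m$ on $K$ with $\int(1+N^2)\,d|\mathbf m|\le R^3$. This measure annihilates divergence-free fields with compact support in $\operatorname{int}E$. By de Rham's theorem, $\mathbf m=-\nabla\chi$ for a function $\chi$ of locally bounded variation.

The function $\chi$ is constant near infinity, and we make this constant zero. It is also constant on the connected set $\{r<R\}$. Testing with a field of nonzero flux shows that $\chi=1$ there. Truncating $\chi$ to take values in $[0,1]$ does not increase $|\nabla\chi|$. With $I(R)=\int_{r<R}(1+N^2)$, we get
\[
 R^3\ge-\int\ip{\nabla\rho}{\nabla\chi}\ge\int\chi\,\Delta\rho-C\ge\tfrac12I(R)-C',
\]
with constants independent of $R$. The same computation with a linear cutoff between $R$ and $R+1$ gives $I(R+1)-I(R)\ge\frac12I(R)-C'$. Since $E$ has infinite volume, $I$ grows exponentially. This is a contradiction for large $R$.
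\end{proof}

Let $\Omega\subset E$ be a compact connected smooth domain with $\partial\Omega=\partial E\sqcup\Sigma$. Let $\nu$ be the unit normal which points into $\Omega$ along $\partial E$ and out of $\Omega$ along $\Sigma$. We impose the elliptic boundary condition
\begin{equation}\label{bc}
 ic(\nu)\psi=\psi\qquad\text{on }\partial\Omega\times T .
\end{equation}
By Freed's theorem \cite[Theorem B]{F}, in its twisted form, the index of $D+A$ under \eqref{bc} is, up to sign, the index of the twisted Dirac operator of $\partial E\times T$. Replacing $c$ by $-c$ reverses the sign, so for a test bundle we may assume that the index is positive. By homotopy invariance of the index:
\begin{quote}
$(*)$ For every smooth $m>0$ on $\Omega$ and every bounded endomorphism $B$, the equation $(D+mA+B)\psi=0$ has a nonzero $H^1$ solution satisfying \eqref{bc}.
\end{quote}
The boundary Dirac operator anticommutes with $c(\nu)$. Hence, under \eqref{bc}, only the mean curvature appears in the boundary term of the Lichnerowicz formula, and
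\begin{equation}\label{lich}
 \int_\Omega|D\psi|^2\ge\int_\Omega\Big\{|\nabla\psi|^2+\Big(\frac{\Sc}4-\delta_V\Big)|\psi|^2\Big\}-C_\Omega\int_{\partial\Omega}|\psi|^2 .
\end{equation}

\begin{prop}\label{band}
Let $V$ be a test bundle. Let $X$ be a Lipschitz vector field, $f$ a Lipschitz function and $w$ a smooth function on $\Omega$. Assume that $f\ge|X|+C_\Omega$ on $\Sigma$ and $-f\ge|X|+C_\Omega$ on $\partial E$. Put $\xi=X-\nabla w$ and, for $j\in T_xE$,
\begin{align*}
 \Psi(x,j)={}&\mu\Sc+2\dv X-(n-2)|X|^2+nf^2-2\ip{\nabla f+fX}j\\
 &-|\xi|\big(|\xi|-|\ip\xi j|\big).
\end{align*}
Then $\operatorname{ess\,inf}_{x\in\Omega}\,\min_{|j|\le1}\{\Psi(x,j)-2\delta_V(x)\}\le0$.
\end{prop}

\begin{proof}
Set
\[
 P=D-\tfrac12c(X)-\tfrac n2if,\qquad
 \widetilde\nabla_e=\nabla_e+a\ip Xe+\tfrac12c(e)\big(c(X)+if\big).
\]
When we expand $|P\psi|^2-|\widetilde\nabla\psi|^2$, the terms $\re\ip{D\psi}{c(X)\psi}$ cancel. Using \eqref{J}, we find
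\begin{align*}
 |P\psi|^2-|\widetilde\nabla\psi|^2={}&|D\psi|^2-|\nabla\psi|^2-a\ip X{\nabla|\psi|^2}+af\dv J\\
 &+\tfrac a2\big\{(nf^2-(n-2)|X|^2)|\psi|^2-2f\ip XJ\big\}.
\end{align*}
Integrate by parts and use \eqref{lich}. Under \eqref{bc} we have $\ip J\nu=|\psi|^2$, so the boundary terms have a nonnegative sum. Thus
\begin{align}\label{P}
 \|P\psi\|_2^2\ge{}&\frac a2\int_\Omega\big\{\mu\Sc+2\dv X-(n-2)|X|^2+nf^2-2\delta_V\big\}|\psi|^2\notag\\
 &-a\int_\Omega\ip{\nabla f+fX}J .
\end{align}

Next we treat $A$. It is symmetric on each circle, so $\re\ip{if\psi}{A\psi}=0$. It anticommutes with $c(e)$ for $e\in TE$, so $\ip{c(\nu)\psi}{A\psi}=0$ on $\partial\Omega$. Finally, $DA+AD$ is a curvature term of order zero. Green's formula therefore gives
\begin{align}\label{mass}
 \|(P+mA)\psi\|_2^2\ge{}&\|P\psi\|_2^2+\|mA\psi\|_2^2+\int_\Omega\ip{c(X+\nabla\log m)\,mA\psi}\psi\notag\\
 &-C(\Omega,V)(\max m)\|\psi\|_2^2 .
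\end{align}
By density, \eqref{P} and \eqref{mass} hold for all $H^1$ spinors satisfying \eqref{bc}.

Take $m=m_0e^{-w}$ with a constant $m_0>0$, so that $X+\nabla\log m=\xi$. Where $\xi\ne0$, split $\psi=\psi_++\psi_-$ into eigenspinors of $ic(\xi/|\xi|)$. The operator $c(\xi)A$ is symmetric on each circle and exchanges the two eigenspaces. Hence, for either choice of sign,
\[
 \ip{c(\xi)mA\psi}\psi=2\re\ip{c(\xi)mA\psi_\mp}{\psi_\pm}\ge-|mA\psi|^2-|\xi|^2|\psi_\pm|^2 .
\]
Moreover, $2|\xi|\min_\pm|\psi_\pm|^2=|\xi||\psi|^2-|\ip\xi J|$. Let $\psi$ be a nonzero solution of $(P+mA)\psi=0$ given by $(*)$. Then \eqref{P} and \eqref{mass} yield
\[
 \frac a2\int_\Omega\big\{\Psi(x,J/|\psi|^2)-2\delta_V\big\}|\psi|^2\le Cm_0\|\psi\|_2^2 .
\]
Since $m_0$ is arbitrary, the proposition follows.
\end{proof}

\section{Construction of a barrier}

If $e^{-a\rho}$ solves $-\Delta\varphi=a^2\varphi$, then $\Delta\rho=a(1+|\nabla\rho|^2)$. The next proposition excludes such solutions, with some room to spare.

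\begin{prop}\label{key}
For each $\beta>\mu^2$ there is $\eta=\eta(n,\beta)\in(0,1/2)$ with the following property. Let $E$ be large, with $\Sc\ge n(n-1)(-1+\beta/r^2)$ near infinity. Then no smooth function $\rho$ satisfies
\begin{equation}\label{rho}
 \Delta\rho\ge a(1+N^2)-\eta(N-1)^2,\qquad N=|\nabla\rho|,
\end{equation}
outside a compact subset of $E$.
\end{prop}

\begin{proof}
Suppose that $\rho$ exists; we may assume that it is smooth on all of $E$. Fix $\gamma\in(0,1)$ with $(1-\gamma)^2\beta>\mu^2$. Small positive constants $y_0$, $c_0$, $\eta$, depending only on $n$ and $\beta$, will be chosen in this order.

\medskip\noindent{\it Step 1: the choice of $f$ and $X$.}
Write $y=|f|-\mu$. Given large $R$ and $L$, let $f=f(r)$ equal $-L$ for $r\le R$. Then let it increase according to
\begin{equation}\label{ode}
 f'=\begin{cases}c_0(1+f^2)&\text{if }|y|\ge y_0,\\ (1-\gamma)a\,(y^2+\beta/r^2)&\text{if }|y|<y_0,\end{cases}
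\end{equation}
and let it stay constant once it reaches $L$.

The first rule is in force on intervals of total length at most $\pi/c_0$. In each of the two zones $|f\mp\mu|<y_0$, the function $z=(1-\gamma)a\,r(f\mp\mu)$ satisfies
\[
 rz'=z^2+z+(1-\gamma)^2a^2\beta .
\]
The constant term exceeds $a^2\mu^2=1/4$, the constant of Hardy's inequality. So the right side is bounded below by a positive multiple of $1+z^2$, and crossing a zone multiplies $r$ by a bounded factor. Hence $f=L$ for $r\ge C_*R$, where $C_*$ is independent of $R$ and $L$.

Let $\bar y=\max\{-y_0,\min\{y,y_0\}\}$ and $t=1+\mu-\mu\bar y\in(1,2)$. We use Proposition \ref{band} with
\[
 X=t\nabla\rho,\qquad w=(1+\mu)\rho,\qquad \xi=-\mu\bar y\,\nabla\rho .
\]

\noindent{\it Step 2: completing the square.}
Let $r\ge R$ and $|j|\le1$. Let $\sigma=\pm1$ be the sign of $f$, and choose $\ell\in[-1,1]$ with $\sigma\ip j{\nabla\rho}=\ell N$. By \eqref{rho},
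\begin{align}\label{Psi}
 \Psi\ge{}&Q+\frac{n\beta}{r^2}+2\ip{\nabla t}{\nabla\rho}-2\ip{\nabla f}j\notag\\
 &-4\eta(N-1)^2-\frac{y_0^2}4N^2(1-|\ell|),
\end{align}
where
\[
 Q=-n+(n-1)t(1+N^2)-(n-2)t^2N^2+nf^2-2t|f|N\ell .
\]
Put
\[
 B=n-1-(n-2)t=\mu\{1+(n-2)\bar y\},\qquad N_*=\frac{|f|}B=\frac{1+(n-1)y}{1+(n-2)\bar y}.
\]
Using $(n-1)t-n=-\bar y$ and $nB-t=(n-1)\bar y$, we get
\begin{equation}\label{Q}
 Q=tB(N-N_*)^2+2t|f|N(1-\ell)+Q_0,
\end{equation}
where $Q_0=\bar y\big[\{1+(n-2)\bar y\}N_*^2-1\big]$. For small $y_0$ we have $tB\ge\mu$ and $B\le1$.

\medskip\noindent{\it Step 3: the region $|y|\ge y_0$.}
Here $\nabla t=0$ almost everywhere. If $y\ge y_0$ then $N_*\ge1$, and if $y\le-y_0$ then $N_*\le1$. In both cases $Q_0\ge y_0^2\max\{1,N_*^2\}$. Since $N^2\le2(N-N_*)^2+2N_*^2$ and $|f|\le N_*$, we can choose $c_0$ so that
\[
 Q-\frac{y_0^2}4N^2\ge\frac\mu2(N-N_*)^2+\frac{y_0^2}2\max\{1,N_*^2\}\ge4c_0(1+f^2+N^2).
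\]
If $4\eta\le c_0$, then \eqref{ode} and \eqref{Psi} give $\Psi\ge c_0(1+N^2)$.

\medskip\noindent{\it Step 4: the region $|y|<y_0$.}
Here $t|f|\ge\mu$, $N_*=1+O(y)$ and $Q_0=ny^2+O(|y|^3)$. Set
\begin{gather*}
 d^2=(N-1)^2+2N(1-\ell),\qquad d_*^2=(N-N_*)^2+2N(1-\ell),\\
 \omega=y^2+\beta/r^2 .
\end{gather*}
With $C=C(n)$, we have
\[
 d^2\le2d_*^2+Cy^2,\qquad N^2(1-|\ell|)\le d^2,\qquad |\nabla\rho-\sigma j|\le d .
\]
Since $\nabla t=-\mu\sigma\nabla f$, $1+\mu=n\mu$ and $2a\mu=1$, equation \eqref{ode} gives
\begin{align*}
 2\ip{\nabla t}{\nabla\rho}-2\ip{\nabla f}j
 &=-2\sigma\ip{\nabla f}{\mu\nabla\rho+\sigma j}\ge-n(1-\gamma)\,\omega\,(1+d)\\
 &\ge-n\Big(1-\frac\gamma2\Big)\omega-\frac{n\omega}{2\gamma}d^2 .
\end{align*}
Therefore, by \eqref{Psi} and \eqref{Q},
\begin{align*}
 \Psi&\ge\mu d_*^2+\frac{n\gamma}2\omega-C|y|^3-\Big(4\eta+y_0^2+\frac{n\omega}{2\gamma}\Big)(2d_*^2+Cy^2)\\
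 &\ge\frac\mu2d_*^2+\frac{n\gamma}4\omega,
\end{align*}
provided $y_0$ and $\eta$ are small and $R$ is large.

\medskip\noindent{\it Step 5: conclusion.}
By Steps 3 and 4, $\Psi\ge c_1(1+N^2)/r^2$ for $r\ge R$, with $c_1>0$ independent of $R$ and $L$. By Lemma \ref{small}, we can fix $R$ and a test bundle $V$ such that $\Psi-2\delta_V$ has a positive lower bound on $\{R\le r\le C_*R\}$ for all $L$. Fix $\Omega$ containing a neighborhood of $\{r\le C_*R\}$. On the rest of $\Omega$, both $f=\pm L$ and $t$ are locally constant, so $\Psi-2\delta_V=nL^2+O(L)$. For large $L$ this is positive, and the boundary hypotheses of Proposition \ref{band} hold. This contradicts that proposition.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

We use the following fact \cite[Theorem 1]{FS}. If $q$ is smooth and $-\Delta+q\ge0$ on compactly supported functions on an open manifold, then $(-\Delta+q)\varphi=0$ has a positive solution. Its proof, by exhaustion and Harnack's inequality, does not need completeness.

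\begin{proof}[Proof of Theorem \ref{A}]
Suppose that the projection has finite rank. Then $-\Delta\ge a^2$ outside some compact set, since otherwise there would be infinitely many functions with disjoint supports and Rayleigh quotients below $a^2$. Hence $-\Delta\varphi=a^2\varphi$ has a positive solution $\varphi=e^{-a\rho}$ near infinity. This contradicts Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Theorem \ref{A} applies with every $\kappa>1$, so $\min\ess\le a^2$. Assume equality, and suppose that $\lambda=a^2(1+k^2)\notin\ess$ for some $k>0$. Some neighborhood of $\lambda$ has a spectral projection of finite rank. So there is $c>0$ such that
\begin{equation}\label{weyl}
 \|(-\Delta-\lambda)w\|_{H^{-1}}\ge c\|w\|_2
\end{equation}
for all $w\in C_0^\infty$ supported outside a certain compact set. (For Weyl criteria in weak norms, compare \cite{CL}.)

Let $\tau>0$ be small. Since $\min\ess=a^2$, we have $-\Delta\ge a^2-\tau$ near infinity. So there is $\rho$ with $\Delta\rho=a(1+N^2)-\tau/a$ near infinity, where $N=|\nabla\rho|$. For real $\zeta\in C_0^\infty$ supported far out, put $Z=\nabla\zeta+a\zeta\nabla\rho$ and $w=e^{iak\rho}\zeta$. From the factorization
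\[
 -\Delta-a^2+\tau=(-\dv+a\nabla\rho\,\cdot\,)(\nabla+a\nabla\rho)
\]
we get $\|Z\|_2^2=\int\{|\nabla\zeta|^2-(a^2-\tau)\zeta^2\}$ and
\begin{align*}
 (-\Delta-\lambda)w={}&(-\dv+a\nabla\rho\,\cdot\,)(e^{iak\rho}Z)-iak\,e^{iak\rho}\ip Z{\nabla\rho}\\
 &+\big\{a^2k(k+i)(N^2-1)+(ik-1)\tau\big\}w .
\end{align*}
Integrating $\Delta\rho\ge aN^2$ against $|\chi\varphi|^2$, with a cutoff $\chi$, shows that $\|N\varphi\|_{L^2(\operatorname{supp}\zeta)}\le C(n)\|\varphi\|_{H^1}$ for all $\varphi$. Consequently
\[
 \|(-\Delta-\lambda)w\|_{H^{-1}}\le C(n,k)\big(\|Z\|_2+\|(N-1)\zeta\|_2+\tau\|\zeta\|_2\big).
\]
By \eqref{weyl}, there is $c_2>0$, independent of small $\tau$, such that
\[
 -\Delta+(N-1)^2\ge a^2+c_2-\tau\qquad\text{near infinity.}
\]
Replace $(N-1)^2$ by a smooth function exceeding it by at most $\tau$, and take a positive solution $e^{-a\rho_1}$. Then
\[
 \Delta\rho_1\ge a(1+|\nabla\rho_1|^2)+\{c_2-2\tau-(N-1)^2\}/a .
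\]

Let $\eta=\eta(n,1)$ and $\vartheta=\eta/4$, and fix $\tau<\vartheta c_2/4$. Put $\rho_2=(1-\vartheta)\rho+\vartheta\rho_1$ and $N_2=|\nabla\rho_2|$. We have
\begin{gather*}
 (1-\vartheta)N^2+\vartheta|\nabla\rho_1|^2=N_2^2+\vartheta(1-\vartheta)|\nabla\rho-\nabla\rho_1|^2,\\
 (N-1)^2\le2(N_2-1)^2+2\vartheta^2|\nabla\rho-\nabla\rho_1|^2 .
\end{gather*}
It follows that, for some $\varepsilon>0$,
\[
 \Delta\rho_2\ge a(1+N_2^2)-\frac\eta2(N_2-1)^2+\frac{\vartheta c_2}{2a}
 \ge(1+\varepsilon)\big\{a(1+N_2^2)-\eta(N_2-1)^2\big\}.
\]
Thus $(1+\varepsilon)\rho_2$ satisfies \eqref{rho} for the metric $(1+\varepsilon)^2g$. For this metric the end is still large, and $\Sc\ge n(n-1)(-1+1/r^2)$ near infinity. This contradicts Proposition \ref{key}.
\end{proof}

\section{A criterion for absolutely continuous spectrum}

No curvature assumption is made in this section. Let $H$ be the Dirichlet realization of $-\Delta$ on an end $E$, and assume $H\ge a^2$. Put
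\[
 G_k=\big(H-a^2(1+k^2)\big)^{-1},\qquad \im k>0 .
\]
A prime denotes the conjugate exponent. The following lemma refines the usual computation of the numerical range in $L^s$; compare \cite{LP}.

\begin{lem}\label{Ls}
Let $1<s<\infty$ and $b=1-2/s$. Assume $|k|\le1$ and $\im k>|b|$. For $F\in C_0^\infty(\operatorname{int}E)$ and $w=G_kF$,
\begin{align}
 a^2|k|\,(\im k-|b|)\,\|w\|_s^s&\le\int|F||w|^{s-1},\label{Ls1}\\
 (1-b^2)\big\|\nabla|w|^{s/2}\big\|_2^2&\le2a^2\|w\|_s^s+\int|F||w|^{s-1}.\label{Ls2}
\end{align}
In particular, $G_k$ is bounded on $L^s$.
\end{lem}

\begin{proof}
By exhaustion and lower semicontinuity, it suffices to treat the Dirichlet problem on a compact smooth subdomain. Write $k=x+iy$, $w=|w|e^{i\phi}$ and $W=|w|^{s/2}$. Testing the equation with $\bar w|w|^{s-2}$ gives
\begin{align*}
 \int F\bar w|w|^{s-2}={}&(1-b^2)\|\nabla W\|_2^2+\|W\nabla\phi\|_2^2\\
 &+2ib\int\ip{\nabla W}{W\nabla\phi}-a^2(1+k^2)\|W\|_2^2 .
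\end{align*}
The real part gives \eqref{Ls2}. Now multiply by $i\bar k=y+ix$, take the real part, and minimize over $W\nabla\phi$:
\begin{align*}
 |k|\int|F||w|^{s-1}&\ge y\Big\{\Big(1-\frac{b^2|k|^2}{y^2}\Big)\|\nabla W\|_2^2-a^2(1-|k|^2)\|W\|_2^2\Big\}\\
 &\ge a^2|k|^2y\Big(1-\frac{b^2}{y^2}\Big)\|W\|_2^2 .
\end{align*}
The last step uses $H\ge a^2$, and is allowed because $|b||k|\le y$. This proves \eqref{Ls1}.

To justify the computation near the zeros of $w$, test with $\bar w\max\{|w|,\tau\}^{s-2}$, apply $H\ge a^2$ to $(W-\tau^{s/2})_+$, and let $\tau\to0$. The gradient term on $\{|w|\le\tau\}$ has the favorable sign.
\end{proof}

\begin{prop}\label{crit}
Suppose that the absolutely continuous spectral projection of $H$ vanishes on a subset of $(a^2,2a^2)$ of positive measure. Let $0<b_0<1$ and $F\in C_0^\infty(\operatorname{int}E)$. Then, for both signs in $2/s=1\pm(b_0-\varepsilon)$,
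\[
 \lim_{\varepsilon\to+0}\varepsilon\,\|G_{ib_0}F\|_s^s=0 .
\]
\end{prop}

\begin{proof}
Let $\mathfrak m$ be the spectral measure of $F$, written in the variable $t\ge0$ with $\lambda=a^2(1+t^2)$. Choose $K\in(b_0,1)$ so that the density of $\mathfrak m$ vanishes on a compact set $S\subset(0,K)$ of positive measure. Let $\mathcal D=\{|z|<K,\ \im z>0\}$. For small $\varepsilon$ and $z\in\overline{\mathcal D}$, set
\[
 \alpha(z)=\frac{1\mp iz}2,\qquad\frac1{s(z)}=\re\alpha(z),\qquad
 U(z)=\log\big(\varepsilon^{1/s(z)}\|G_{z+i\varepsilon}F\|_{s(z)}\big).
\]
We must show that $U(z_0)\to-\infty$, where $z_0=i(b_0-\varepsilon)$.

Let $\varphi$ be a simple function with $\|\varphi\|_{s(z_0)'}=1$. Put $\varphi_z=|\varphi|^{s(z_0)'(1-\alpha(z))}\varphi/|\varphi|$ on its support. Then $\varphi_{z_0}=\varphi$ and $\|\varphi_z\|_{s(z)'}=1$. The function $\varepsilon^{\alpha(z)}\int\varphi_z\,G_{z+i\varepsilon}F$ is holomorphic near $\overline{\mathcal D}$, and its modulus is at most $e^{U(z)}$. The logarithm of this modulus is subharmonic. Taking the supremum over $\varphi$, we obtain
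\begin{equation}\label{mean}
 U(z_0)\le\int_{\partial\mathcal D}U\,d\omega_{z_0},
\end{equation}
where $\omega_{z_0}$ is harmonic measure. Uniformly in $\varepsilon$, its density is bounded above on $\partial\mathcal D$ and bounded below on $S$.

On the circular arc, \eqref{Ls1} and interior elliptic estimates give
\[
 e^{U(z)}\le C\big(1+\|G_{z+i\varepsilon}F\|_2\big)\le C(\im z)^{-2}.
\]
So the contribution of the arc to \eqref{mean} is bounded above. For real $x$ we have $s(x)=2$, and
\[
 e^{2U(x)}\le x^{-2}P_\varepsilon(x),\qquad P_\varepsilon(x)=\int\frac{\varepsilon\,d\mathfrak m(t)}{(t-|x|)^2+\varepsilon^2}.
\]
The functions $P_\varepsilon$ are bounded in $L^1$, so the integral of $U_+$ over the diameter is bounded. Finally, $P_\varepsilon\to0$ almost everywhere on $S$. By Fatou's lemma, the right side of \eqref{mean} tends to $-\infty$.
\end{proof}

\section{Proof of Theorem \ref{C}}

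We may replace $E$ by a smaller end, far out, of the same type. For types (I) and (II) this follows from additivity of the degree. For type (III), remove a connected compact domain containing $\partial E$; the second homology of the remaining unbounded component injects into that of $E$. By the finite rank hypothesis, we may therefore assume that
\[
 H\ge a^2,\qquad \Sc/4\ge-a^2(1+\mu)\quad\text{on }E .
\]

On any complete manifold, removing a compact smooth domain and imposing the Dirichlet condition changes high powers of the resolvent by trace class operators \cite{Ca}. By the Birman--Kato theorem, the absolutely continuous parts are unitarily equivalent. So it suffices to prove the theorem for $H$. Suppose that it fails. Then Proposition \ref{crit} applies, and we use it with
\[
 b_0=\mu,\qquad G=G_{i\mu},\qquad p=\frac2{1-\mu},\qquad p'=\frac2{1+\mu}.
\]

For type (I), put $\delta=0$. For the other types there is one test bundle with $\delta:=\delta_V\in L^q\cap L^\infty$ for some $q<\infty$. For type (II) this is our assumption. For type (III), take a compactly supported smooth $\chi$ equal to $1$ near $\partial E$. The function $\chi+H^{-1}\Delta\chi\in H^1(E)$ is harmonic with values in $[0,1]$. It is not constant, because the volume is infinite, so its flux is nonzero. Its gradient is in $L^2$, and is bounded by the Cheng--Yau estimate. We apply Lemma \ref{bundle} to a multiple of this gradient.

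\medskip\noindent{\it Step 1: a spinor with absorption.}
Let $h>0$ be small and $b=\mu(1-h)$. We claim that there is $u=u_h\ge0$ in $H^1(E)$ such that
\begin{gather}
 \int_{\partial E}u^2=1,\qquad 2h\|u\|_2^2\le1,\qquad h\|\nabla u\|_2^2\le C,\label{u1}\\
 \int(2h\varphi+|\nabla\varphi|)\,u^2\ge1,\label{u2}\\
 \tfrac12\Delta u^2\ge(1+b)|\nabla u|^2-\mathcal Vu^2,\qquad \mathcal V=a^2(1+\mu)+h+\delta .\label{u3}
\end{gather}
Here $C$ is independent of $h$. In \eqref{u2}, $\varphi\ge0$ is any compactly supported Lipschitz function with $\varphi=1$ on $\partial E$. Inequality \eqref{u3} holds in the sense of distributions in $\operatorname{int}E$.

Take an exhaustion $\Omega_j$ and test bundles with $\delta_V\le\delta+1/j$ on $\Omega_j$. By $(*)$, solve $(D+m_jA-ih)\psi_j=0$ on $\Omega_j$, with a constant $m_j>0$. By \eqref{J}, $\dv J=-2h|\psi_j|^2$, and so
\[
 \int_{\partial E}|\psi_j|^2=\int_\Sigma|\psi_j|^2+2h\|\psi_j\|_2^2 .
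\]
Normalize both sides to be $1$. By \eqref{mass}, with $X=0$ and $f=2h/n$, we can take $m_j$ so small that $\|D\psi_j-ih\psi_j\|_2\to0$.

Apply \eqref{lich} to $\chi\psi_j$, where $\chi$ is a fixed compactly supported cutoff with $|\nabla\chi|\le1$. Only $\partial E$ contributes a boundary term, so $\|\nabla(\chi\psi_j)\|_2^2\le C/h$ for large $j$, with $C$ independent of $\chi$. Hence a subsequence of $u_j=|\psi_j|$ converges, weakly in $H^1$ on compact sets, to a function $u$ satisfying \eqref{u1}. The identity $1=\int(2h\varphi|\psi_j|^2-\ip{\nabla\varphi}J)$ gives \eqref{u2}.

To prove \eqref{u3}, we use the refined Kato inequality, as in \cite{Da}. Choose $e_1$ parallel to $\nabla u_j$, and note that $\sum_{i\ge2}|\nabla_{e_i}\psi_j|^2\ge\mu|D\psi_j-c(e_1)\nabla_{e_1}\psi_j|^2$. This gives
\[
 |\nabla\psi_j|^2\ge|\nabla u_j|^2+\mu\big(|\nabla u_j|-|D\psi_j|\big)_+^2\ge(1+b)|\nabla u_j|^2-h^{-1}|D\psi_j|^2 .
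\]
For $0\le\varphi\in C_0^\infty(\operatorname{int}E)$ we have $\re\int\ip{D\psi_j}{D(\varphi\psi_j)}=-h^2\int\varphi u_j^2+o(1)$. So the Lichnerowicz formula yields
\[
 -\frac12\int\ip{\nabla\varphi}{\nabla u_j^2}\ge\int\varphi\big\{(1+b)|\nabla u_j|^2-\mathcal Vu_j^2\big\}-o(1).
\]
Now \eqref{u3} follows by weak lower semicontinuity.

\medskip\noindent{\it Step 2: a linear inequality.}
Put $v=v_h=u^{1-b}$ and $s=2/(1-b)$. Then $s\uparrow p$ as $h\to0$, and $2h\|v\|_s^s\le1$. By \eqref{u3}, $u$ is locally bounded in the interior. The chain rule shows that $v_\tau=(u^2+\tau)^{(1-b)/2}-\tau^{(1-b)/2}$, which lies in $H^1(E)$, satisfies
\[
 -\Delta v_\tau\le(1-b)\mathcal V\,u^2(u^2+\tau)^{-(1+b)/2}\le\{a^2(1-\mu^2)+Ch+\delta\}\,v .
\]
Let $0\le F\in C_0^\infty(\operatorname{int}E)$. The function $GF\ge0$ lies in $H_0^1$, and it lies in $L^{s'}$ by Lemma \ref{Ls}. Test the inequality with $GF$, and let $\tau\to0$. We get
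\begin{equation}\label{dual}
 \int Fv\le\int_{\partial E}v\,\partial_\nu GF+Ch\int v\,GF+\int\delta\,v\,GF .
\end{equation}
Since $2/s'=1+\mu-\mu h$, Proposition \ref{crit} gives, for each fixed $F$,
\begin{equation}\label{vanish}
 h\int v\,GF\le\big(h\|v\|_s^s\big)^{1/s}\big(h\|GF\|_{s'}^{s'}\big)^{1/s'}\to0\qquad(h\to0).
\end{equation}

We shall see that $v_h$ is bounded in $L^1_{\rm loc}(\operatorname{int}E)$. Let us first draw the consequence. Since $\Delta v_h\ge-Cv_h$, the functions $u_h$ are then uniformly bounded on compact subsets of the interior. By \eqref{u3} they are bounded in $H^1_{\rm loc}$. So a subsequence of $v_h$ converges almost everywhere to a function $v_0$. By \eqref{u1},
\[
 2h\int_{r<r_0}u_h^2\le C(h+r_0^2)\le\frac12
\]
for a small fixed $r_0$ and all small $h$. Hence \eqref{u2} implies
\begin{equation}\label{flux}
 \int|\nabla\varphi|\,v_0^p\ge\frac12
\end{equation}
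for all compactly supported Lipschitz $\varphi\ge0$ with $\varphi=1$ on $\{r\le r_0\}$. We shall contradict \eqref{flux}. Let $\chi_R$ be the linear cutoff between $r=R$ and $r=2R$.

\medskip\noindent{\it Step 3: type {\rm(I)}.}
Here $\delta=0$, and the local bound follows from \eqref{dual} and \eqref{vanish}. Fix a smooth $F_0\ge0$, supported in $\{0<r<r_0\}$ and positive on $\{r=r_0/2\}$, and put $w=GF_0$. If $F$ is supported in $\{r>r_0\}$, Harnack's inequality and the boundary gradient estimate in the collar give
\[
 \max_{\partial E}\partial_\nu GF\le C\int F_0\,GF=C\int Fw .
\]
So \eqref{dual} and \eqref{vanish} show that $v_0\le Cw$ on $\{r>r_0\}$.

Let $\tilde w>0$ be smooth, equal to $1$ for $r\le r_0$ and to $w$ for $r\ge2r_0$. Take $\varphi=\chi_R\tilde w^{-\varepsilon}$ in \eqref{flux}. Since $w\in L^{p-\varepsilon}$, we may let $R\to\infty$. Using \eqref{Ls2}, we obtain
\[
 \frac12\le C\varepsilon\Big(1+\int w^{p-\varepsilon-1}|\nabla w|\Big)\le C\varepsilon\big(1+\|w\|_{p-\varepsilon}^{p-\varepsilon}\big).
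\]
The right side tends to zero by Proposition \ref{crit}, now with the other sign. This is a contradiction.

\medskip\noindent{\it Step 4: types {\rm(II)} and {\rm(III)}.}
Fix $p_1<p'<p_2$, both close to $p'$, and put $1/q=1/p_1-1/p_2$. Then $q$ is large, so $\delta\in L^q$. By \eqref{sob}, $(H+1)^{-1}$ maps $L^{p_1}$ to $L^t$ whenever $0\le1/p_1-1/t<2/n$. The resolvent identity and Lemma \ref{Ls} therefore give
\begin{equation}\label{smooth}
 \|GF\|_t\le C_1\|F\|_{p_1}\qquad\text{for }t=p_2\text{ and }t=(s'-1)p_1' .
\end{equation}
The second exponent tends to a number slightly larger than $p'$ as $h\to0$. So $C_1$ is independent of small $h$, and the same $C_1$ works for every smaller end. Shrink $E$ so that $C_1\|\delta\|_q\le1/2$; by cobordism invariance of the index, we can do this so that $V$ remains a test bundle. We carry out Steps 1 and 2 on this end.

By \eqref{Ls1}, H\"older's inequality and \eqref{smooth}, $h\|GF\|_{s'}^{s'}\le C\|F\|_{p_1}^{s'}$. By the $W^{2,p_i}$ estimate near $\partial E$ and the trace theorem, $\|\partial_\nu GF\|_{L^{s'}(\partial E)}\le C\|F\|_{p_i}$ for $i=1,2$. Since $\delta$ is bounded, \eqref{dual} first shows that $v\in L^{p_1'}$. It then gives
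\[
 \int Fv\le C\|F\|_{p_1}+\|\delta\|_q\|v\|_{p_1'}\|GF\|_{p_2}\le\Big(C+\frac12\|v\|_{p_1'}\Big)\|F\|_{p_1}.
\]
Thus $\|v_h\|_{p_1'}\le2C$ for all small $h$, which includes the local bound required in Step 2. Letting $h\to0$ in \eqref{dual} and using \eqref{vanish}, we get $\int Fv_0\le C\|F\|_{p_2}$. Hence $v_0\in L^{p_2'}\cap L^{p_1'}\subset L^p$. This contradicts \eqref{flux} for $\varphi=\chi_R$ with large $R$, and Theorem \ref{C} is proved. \qed

\section{Proof of Proposition \ref{sharp}}

Here $r$ is the distance to the origin. Take a smooth metric $dr^2+w(r)^2g_{S^{n-1}}$ on $\mathbf R^n$ such that, for large $r$,
\[
 m(r):=(n-1)\frac{w'}w=2a-\frac1{4a}\big(r^{-2}+r^{-5/2}\big).
\]
Since $w$ grows exponentially, the end is of type (II). We have
\begin{align*}
 \Sc&=\frac{(n-1)(n-2)}{w^2}-2m'-n\mu m^2\\
 &=-n(n-1)+n\mu\big(r^{-2}+r^{-5/2}\big)+O(r^{-3}).
\end{align*}
This gives the curvature bound, also after shifting $r$ by a constant. The function $\varphi=w^{-a}(r\log r)^{1/2}$ is eventually decreasing, and for large $r$
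\[
 -\frac{\Delta\varphi}\varphi=\frac{m'}2+\frac{m^2}4+\frac1{4r^2}+\frac1{4r^2\log^2r}\ge a^2 .
\]
Hence, for some large $R$, $\int_{r\ge R}|\nabla\zeta|^2\ge a^2\int_{r\ge R}\zeta^2$ for all $\zeta\in C_0^\infty(\mathbf R^n)$, with no boundary condition at $r=R$. By Neumann bracketing, as in \cite{K}, the spectral projection onto $[0,a^2)$ has finite rank. Theorem \ref{B} now gives $\ess=[a^2,\infty)$. \qed

\section{Applications and remarks}

Let $M^3$ be orientable and of infinite volume, with finitely many ends and finite first Betti number. Choose a connected compact domain which carries $H_1(M;\mathbf R)$ and separates the ends, and let $E$ be a complementary end of infinite volume. A $2$-cycle in $E$ has intersection number zero with every loop of $M$, so it bounds a locally finite chain. This chain has constant multiplicity on $M\setminus E$, and also near infinity in $E$. Hence the cycle is homologous in $E$ to a multiple of $\partial E$, and $E$ is of type (III). We obtain a description of the equality case in the theorem of Munteanu--Wang \cite{MW1,MW2}.

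\begin{cor}
Let $M^3$ be complete and orientable, with finitely many ends and finite first Betti number. If $\Sc\ge-6$ and $\min\sigma(-\Delta)=1$, then
\[
 \sigma(-\Delta)=[1,\infty),\qquad \liminf_{r\to\infty}r^2(\Sc+6)\le\frac32 .
\]
If, moreover, $\mathrm{Ric}$ is bounded below and the volumes of unit balls have a positive lower bound, then $[1,2]\subset\ac$.
\end{cor}

Indeed, $\min\sigma(-\Delta)>0$ forces infinite volume, and the last two assumptions imply \eqref{sob}. The hypotheses on ends of type (II) are invariant under bi-Lipschitz changes of the metric, so in all dimensions we also have:

\begin{cor}
Let $g$ be a smooth metric on $\mathbf H^n$, bi-Lipschitz equivalent to the hyperbolic metric, with $\Sc\ge-n(n-1)$ outside a compact set. Then either the spectral projection onto $[0,(n-1)^2/4)$ has infinite rank, or
\[
 \ess=\Big[\frac{(n-1)^2}4,\infty\Big)\quad\text{and}\quad\Big[\frac{(n-1)^2}4,\frac{(n-1)^2}2\Big]\subset\ac .
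\]
\end{cor}

Theorem \ref{A} does not contain Kumura's theorem, which uses only the radial Ricci curvature and needs neither a spin structure nor largeness.

The endpoint $2\lambda_\kappa$ in Theorem \ref{C} comes from the restriction $|k|\le1$ in Lemma \ref{Ls}. We do not know whether the absolutely continuous spectrum must fill the whole half-line, nor whether the additional hypotheses for types (II) and (III) can be dropped.

\end{document}
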